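\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\D{{\mathbb D}}\def\T{{\mathbb T}}\def\F{{\mathbb F}}
\def\cW{{\cal W}}\def\cN{{\cal N}}\def\cP{{\cal P}}\def\cQ{{\cal Q}}
\def\fp{{\mathfrak p}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}
\def\la{\lambda}\def\ep{\varepsilon}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\br}[2]{\langle #1;#2\rangle}
\newcommand{\sect}[1]{\bigskip\noindent{\bf\large #1}\nopagebreak\medskip\nopagebreak}
\newcommand{\sub}[1]{\smallskip{\bf #1}}
\newcommand{\st}[1]{\smallskip{\sc #1}}
\newcommand{\fin}{\hfill$\square$\smallskip}

\begin{document}

\begin{center}
{\large\bf Berezin kernels on Bruhat--Tits buildings of classical groups:\\
beta-function, Wallach set and Plancherel formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
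\end{center}

{\small
We determine when the Berezin kernel is positive definite on the vertices of a given type in the building of a classical $p$-adic group of rank $n$. For every such group and every type, the answer is $\alpha=0,1,\dots,n-1$ or $\alpha>n-1$. For symplectic, orthogonal and unitary groups we also evaluate a beta-sum with $2n$ parameters and find the Plancherel measure on special vertices.}

\medskip

Neretin \cite{Ner1} attached to the space of lattices in $\Q_p^n$ a beta-sum and the kernels
$$
K_\alpha(R,S)=\frac{\vol(R\cap S)^\alpha}{\vol(R)^{\alpha/2}\vol(S)^{\alpha/2}},
\eqno(0.1)
$$
which imitate the Berezin kernels of real symmetric spaces \cite{Ner3}. He proved that $K_\alpha$ is positive definite exactly when $\alpha$ lies in the {\it Wallach set}
$$
\cW_n=\{0,1,\dots,n-1\}\cup(n-1,\infty),
$$
and he found the Plancherel formula. These results concern $\GL_n$. For the other classical groups he predicted more complicated spectra, and their beta-sum is posed as a problem in \cite[\S4]{Ner2}. Here we treat these groups.

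First, we evaluate the beta-sum for symplectic, orthogonal and unitary groups, with an arbitrary base vertex (Theorem 2.1).

Second, we show that the set of positivity is $\cW_n$ for every classical group of rank $n$ and every type of vertices, special or not (Theorem 2.3). The field is any non-Archimedean local field, and the group need not be quasi-split. The answer is new even in the setting of \cite{Ner1}: on lattices of a fixed volume in $\Q_p^{n+1}$, the kernel is positive definite for $n-1<\alpha<n$, although it is indefinite on the set of all lattices.

Third, we obtain the Plancherel formula on special vertices (Theorems 2.4, 2.6). The additional series expected in \cite{Ner1} do occur. We do not find the matrix-valued Plancherel formula for non-special vertices, and we do not construct boundary operators separating the series.

Positivity on trees goes back to Haagerup \cite{Haa}; for finite distance-regular graphs see \cite{KOT}. For special vertices, the spherical transform of $K_\alpha$ is the known unramified integral of the doubling method \cite{Bo}, \cite{GPR}. It is a specialization of our beta-sum, and it gives positivity in the range where the spectrum is tempered. To reach the whole Wallach set we reduce the question to finite projective geometries. This reduction uses gated cells of the kind studied in \cite{CCHO} and M\"obius inversion as in \cite{Lin}; it was suggested by Andrianov's factorization of Hecke polynomials \cite{And}. The induction over a flag in \S3 and the continuation in $\alpha$ in \S4 follow the plan of \cite{Ner1}. The resulting measure is a degenerate Koornwinder measure, and its residue calculus is a simple case of Stokman's \cite{Sto}.

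We fix notation in Section 1, state the theorems in Section 2, and prove them in Sections 3--7.

\sect{1. Preliminaries}

\sub{1.1. Notation.}
Let $\D$ be a non-Archimedean local field or a finite-dimensional division algebra over such a field. Let $\fp$ be the maximal ideal of its ring of integers and $q$ the order of the residue field. Put
$$
t=q^{-1},\qquad \br v\la=(1-v\la)(1-v/\la),\qquad
\pi_m(\alpha)=\prod_{i=0}^{m-1}(1-q^{i-\alpha}).
$$
The Haar measure $d\la$ on the torus $\T^m$ has total mass 1. A kernel is {\it positive definite} if all its finite Gram matrices are nonnegative.

\sub{1.2. Buildings.}
Unless $\SL_{n+1}$ is mentioned, $G$ is the isometry group of a nondegenerate alternating, quadratic, Hermitian or skew-Hermitian form of Witt index $n\ge1$ on a space $V$ over $\D$. Let $X$ be its Bruhat--Tits building \cite{BT}, \cite{Tits}. After adding, if necessary, walls along which $X$ does not branch, $X$ has type $\widetilde C_n$. Thus an apartment is $\R^n$ with the walls
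$$
x_i\pm x_j\in\Z,\qquad x_i\in\Z,\qquad x_i\in\tfrac12+\Z.
$$
A panel in such a wall lies in $q+1$, $\theta_0+1$, $\theta_1+1$ chambers respectively, where $\theta_0,\theta_1\ge1$. Coordinates are defined up to integer translations and the group $W_n$ of signed permutations.

The set $\Gamma$ of vertices meets an apartment in $(\frac12\Z)^n$. An integer coordinate has {\it class} 0, and a coordinate in $\frac12+\Z$ has class 1. The {\it type} of a vertex is the number of its coordinates of class 1, and $\Gamma_r$ is the set of vertices of type $r$. The {\it special} types are $0$ and $n$; they differ only by the interchange of $\theta_0$ and $\theta_1$.

For $x,y$ in a common apartment put $d(x,y)=\sum|x_i-y_i|$. As for the Euclidean distance \cite[Ch.~11]{AB}, cutting a segment into pieces that lie in chambers shows that retractions onto apartments do not increase $d$, and that $d$ is a metric. The {\it Berezin kernel} is
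$$
K_\alpha(R,S)=q^{-\alpha d(R,S)},\qquad R,S\in\Gamma.
\eqno(1.1)
$$

\sub{1.3. Lattices.}
Suppose that the residue characteristic is odd or that the form is alternating. Then $\Gamma$ is the set of lattices $R\subset V$ with $R^\vee\fp\subset R\subset R^\vee$ (see \cite{AN}). In a Witt basis $e_i,f_i$, the vertex $x$ is the lattice
$$
\bigoplus_i\bigl(e_i\fp^{\lceil -x_i\rceil}\oplus f_i\fp^{\lceil x_i\rceil}\bigr)\oplus R_0,
$$
where $R_0$ is a fixed lattice in the anisotropic part. So (1.1) coincides with (0.1). For a symplectic group, $\theta_0=\theta_1=q$ and $\Gamma_0$ consists of the self-dual lattices. For an orthogonal group, $\theta_0,\theta_1\in\{1,q,q^2\}$. The proofs use only the building.

\sub{1.4. Directions.}
For $x,y$ in an apartment and a set of indices $I$, let $\sigma_I$ be the vector with coordinates ${\rm sign}(x_i-y_i)$ for $i\in I$ and $0$ for $i\notin I$.

\st{Lemma 1.1.} {\it Define $y^*$ in one of the following ways:

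{\rm a)} $y\in\Gamma$, $I$ indexes the coordinates of $y$ of one class, $y^*=y+\sigma_I/2$;

{\rm b)} $y\in\Gamma$, $I=\{1,\dots,n\}$, $y^*=y+\sigma_I/4$;

{\rm c)} $y\in(\frac14\Z)^n$, $I=\{i:y_i\notin\frac12\Z\}$, $y^*=y+\sigma_I/4$.

\noindent Then $y$ and $y^*$ lie in a common closed simplex. The point $y^*$ lies in every apartment containing $x$ and $y$, and it does not depend on the apartment.}

\st{Proof.} The walls are the integer levels of the forms $\ell=\pm x_i\pm x_j$ and $\ell=\pm2x_i$. In each case $\ell(y)$ and $\ell(y^*)$ lie in a common interval $[m,m+1]$, $m\in\Z$. If $\ell(y)\in\Z$, then the indices occurring in $\ell$ are all inside $I$ or all outside it. Since sign is odd and monotone, $\ell(x-y)\ge0$ then implies $\ell(\sigma_I)\ge0$. Hence $y^*$ lies in the smallest closed simplex containing an initial piece of the segment $[y,x]$. This simplex lies in all apartments containing $x,y$, and two such apartments are isomorphic by a map fixing their intersection. \fin

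Vertices at distance $\frac12$ are called {\it neighbours}. The link of $R\in\Gamma$ is the join of two polar spaces $\cP^0_R$, $\cP^1_R$, whose points are the neighbours of $R$. The rank $m$ of $\cP^\ep_R$ is the number of coordinates of $R$ of class $\ep$. Its lines have $q+1$ points, and each point is opposite to $\theta_\ep q^{2m-2}$ points.

For $O\in\Gamma$ let $U_R(O)$ be the set of neighbours of $R$ that are closer to $O$ than $R$ is. Apply Lemma 1.1a in apartments containing $O$ and an edge at $R$. We see that $U_R(O)\cap\cP_R^\ep$ is a singular subspace, namely the one represented by the vertex $y^*$. In particular, $U_R(O)$ contains no two opposite points. The vector dimensions of the two subspaces add up to the number $r(O,R)$ of coordinates in which $O$ and $R$ differ.

\sub{1.5. Reduction of the rank.}
Fix an apartment $A$ with coordinates. Let $\xi$ be its point at infinity in the direction of the first axis, and let $x(s)$, $s\ge0$, be the ray from $x\in X$ to $\xi$. There are a height function $h:X\to\R$ and a projection $x\mapsto x'$ of $X$ onto a building $X'$, the fa\c cade at $\xi$. It is a building of the same kind, with rank $n-1$ and the same parameters. We use the following standard facts \cite[\S7]{BT}, \cite{Rou}.

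\smallskip
$1^\circ$. An apartment whose boundary contains $\xi$ has coordinates in which $h(x)=x_1$, $x'=(x_2,\dots,x_n)$, and $x(s)=x+(s,0,\dots,0)$. Every chamber lies in such an apartment. For any $x,y$ and large $s$, so does the pair $x(s),y(s)$.

$2^\circ$. Let $R\in\Gamma$ and $P=R(\frac12)$. The link of $R'$ is the link of $P$ in the link of $R$. The neighbours $S$ opposite to $P$ are those with $S(\frac12)=R$. All other neighbours $S\ne P$ have $h(S)=h(R)$ and project onto the neighbours of $R'$. In the polar space containing $P$, the fibres of this projection are the lines through $P$ with $P$ removed. On the other polar space the projection is bijective.

$3^\circ$. The unipotent radical $\cN$ of the stabilizer of $\xi$ preserves each fibre of the map $x\mapsto(h(x),x')$ and is transitive on it. It is an increasing union of compact open subgroups.

\smallskip
Cutting a segment into pieces and using $1^\circ$, we get
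$$
d(x,y)\ge|h(x)-h(y)|+d(x',y').
\eqno(1.2)
$$
Passing through $x(s_0)$ with $s_0$ large gives the reverse estimate along a ray, so
$$
d(x,y(s))=h(y)+s-h(x)+d(x',y')\quad\text{for large $s$}.
\eqno(1.3)
$$

Iterate the projection along the successive axes of $A$: $R^{(0)}=R$, $R^{(j)}=(R^{(j-1)})'$. For a base vertex $O\in A$ put
$$
h_j(R)=h(R^{(j-1)})-h(O^{(j-1)}),\qquad d_j(R)=d(O^{(j)},R^{(j)}),
$$
so that $d_n=0$. In the lattice model, $A$ determines an isotropic flag $V_1\subset\dots\subset V_n$, and $R^{(j)}=(R\cap V_j^\perp)/(R\cap V_j)$. If all $h_j(R)$ are integers, then $q^{h_1+\dots+h_j}=\vol(R\cap V_j)/\vol(O\cap V_j)$.

\sub{1.6. Spherical functions.}
Put
$$
a=(\theta_0\theta_1)^{-1/2},\qquad b=-(\theta_1/\theta_0)^{1/2},\qquad
M_j=\theta_0\theta_1q^{2(n-j)}.
$$
The relative position of $O,R\in\Gamma_0$ is an integer vector ${\bf k}$ with $k_1\ge\dots\ge k_n\ge0$. For $\la\in(\C^*)^n$, the {\it spherical kernel} $\Phi_\la(O,R)=\varphi_\la({\bf k})$ is the average of $\prod_j(M_j^{1/2}\la_j)^{h_j(S)}$ over all $S$ in position ${\bf k}$ relative to $O$. Macdonald's formula is
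$$
\varphi_\la({\bf k})=C_n^{-1}\prod_jM_j^{-k_j/2}\sum_{w\in W_n}w\bigl(\la^{\bf k}c(\la)\bigr),
\qquad
C_n=\prod_{j=0}^{n-1}\frac{(1-t^{j+1})(1-abt^j)}{1-t},
\eqno(1.4)
$$
$$
c(\la)=\prod_i\frac{(1-a/\la_i)(1-b/\la_i)}{1-\la_i^{-2}}
\prod_{i<j}\frac{(1-t\la_j/\la_i)(1-t/(\la_i\la_j))}{(1-\la_j/\la_i)(1-1/(\la_i\la_j))}.
$$
The kernels $f$ on $\Gamma_0$ that have finite range and depend only on ${\bf k}$ form an algebra. The transform $\widehat f(\la)=\sum_Rf(O,R)\Phi_\la(O,R)$ is an isomorphism of this algebra onto the $W_n$-invariant Laurent polynomials, and $f\Phi_\la=\widehat f(\la)\Phi_\la$. See \cite{Mac} and \cite{Par}; the latter does not require thickness.

\sect{2. Results}

\sub{2.1. The beta-sum.}
Let $O\in A$ be any vertex, and let $\ep_j$ be the class of its $j$-th coordinate. Put
$$
\gamma_j=\theta_{1-\ep_j}q^{2m_j},\qquad m_j=\#\{i>j:\ep_i\ne\ep_j\}.
$$
For $O\in\Gamma_0$ we have $\gamma_j=\theta_1$, and the sum below runs over all of $\Gamma_0$.

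\st{Theorem 2.1.} {\it Let $\tau_j,z_j\in\C^*$ and $Z_j=q^{j-1}z_j$. Then
$$
\sum_{\substack{R\in\Gamma\\ h_1(R),\dots,h_n(R)\in\Z}}\ \prod_{j=1}^n
\tau_j^{h_j(R)}z_j^{d_{j-1}(R)-d_j(R)}
=\prod_{j=1}^n\frac{(1-Z_j)(1+\gamma_jZ_j)}{(1-Z_j\tau_j)(1-M_jZ_j/\tau_j)}.
$$
The series converges absolutely iff $|Z_j\tau_j|<1$ and $M_j|Z_j|<|\tau_j|$ for all $j$.}

\smallskip
For example, let $R$ range over the self-dual $\Z$-lattices in the symplectic space $\Q^{2n}$, and let $O=\Z^{2n}$. Denote by $\upsilon_j$ the covolume of $R\cap V_j$, normalized to be 1 for $R=O$, and put $\iota_j=[R^{(j)}:R^{(j)}\cap O^{(j)}]$.

\st{Corollary 2.2.} {\it Put $s_j=\alpha_j-j+1$ and $\beta_{n+1}=0$. If ${\rm Re}(s_j-\beta_j)>1$ and ${\rm Re}(s_j+\beta_j)>2(n-j)+3$ for all $j$, then}
$$
\sum_R\prod_{j=1}^n\upsilon_j^{\beta_{j+1}-\beta_j}\Bigl(\frac{\iota_j}{\iota_{j-1}}\Bigr)^{\alpha_j}
=\prod_{j=1}^n\frac{\zeta(s_j-\beta_j)\,\zeta(s_j+\beta_j-2(n-j+1))\,\zeta(s_j-1)}{\zeta(s_j)\,\zeta(2s_j-2)}.
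$$

\sub{2.2. The Wallach set.}
Let $\Lambda$ be the set of lattices of volume 1 in $\D^{n+1}$. This is the set of vertices of one type in the building of $\SL_{n+1}(\D)$, and all types are equivalent.

\st{Theorem 2.3.} {\it Let $\alpha\in\R$.

{\rm a)} If $\alpha\in\cW_n$, then $K_\alpha$ is positive definite on the whole set $\Gamma$.

{\rm b)} If $\alpha\notin\cW_n$, then $K_\alpha$ is not positive definite on any of the sets $\Gamma_0,\dots,\Gamma_n$.

{\rm c)} The kernel {\rm(0.1)} is positive definite on $\Lambda$ iff $\alpha\in\cW_n$.}

\smallskip
Thus for $\alpha\in\cW_n$ there is a Hilbert space spanned by vectors $e_R$, $R\in\Gamma$, with scalar products $K_\alpha(R,S)$. The group $G$ acts on it unitarily. We denote by $H_\alpha$ the closed span of the $e_R$ with $R\in\Gamma_0$.

\sub{2.3. Plancherel formula.}
Define $\varkappa\ge0$ by $q^{\varkappa}=a^{-1}$, and put $u=q^{n-1+\varkappa-\alpha}$. For real $v\ne0$, call an integer $k\ge0$ {\it admissible for} $v$ if $k=0$ or $|v|t^{k-1}>1$. Put $[v]_k=(v,vt,\dots,vt^{k-1})$ and
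$$
A_k(v)=\prod_{i=1}^k\frac{(1-t)(1-v^{-2}t^{2-k-i})}{1-t^i},\qquad
G_k^v(\la)=\frac{\br{v^{-1}t^{1-k}}\la}{\br{vt^k}\la\br{t/v}\la}.
$$
In particular, $G_0^v(\la)=\br v\la^{-1}$. On $\T^m$ consider the positive measure $d\omega_m=\Delta_m\,d\la/(2^mm!)$, where
$$
\Delta_m(\la)=\prod_i(1-\la_i^2)(1-\la_i^{-2})\prod_{i<j}
\frac{\br{\la_j}{\la_i}\br{1/\la_j}{\la_i}}{\br{t\la_j}{\la_i}\br{t/\la_j}{\la_i}}.
$$

\st{Theorem 2.4.} {\it Let $\alpha\ge0$. On $\Gamma_0$ we have
$$
K_\alpha=\sum_{k,l}\pi_{n-k}(\alpha)\,c_{kl}\int_{\T^m}\Phi_{[u]_k,[b]_l,\la}
\prod_{i=1}^m\frac{G_k^u(\la_i)\,G_l^b(\la_i)}{\br a{\la_i}}\,d\omega_m(\la).
\eqno(2.1)
$$
Here $k$ is admissible for $u$, $l$ is admissible for $b$, $m=n-k-l\ge0$, and the positive constants $c_{kl}$ are
$$
c_{kl}=C_nA_k(u)A_l(b)\prod_{j=0}^{n-1}(1-but^j)
\prod_{i=0}^{k-1}\frac{G_l^b(ut^i)}{1-a/(ut^i)}
\prod_{i=0}^{l-1}\frac1{\br a{bt^i}\br u{bt^i}}.
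$$
There is one exception. If $\theta_0=\theta_1=1$ and $\alpha\in\{0,\dots,n-1\}$, then the sum consists of the single term $k=n-\alpha$, $l=0$. In this term the quotient $(1-u^{-2}t^{2-2k})/(1-au^{-1}t^{1-k})$, which is $0/0$, is to be replaced by $1$.}

\smallskip
Write (2.1) as $K_\alpha=\int\Phi_\la\,d\nu_\alpha(\la)$, where $\la$ is taken modulo $W_n$.

\st{Corollary 2.5.} {\it Let $\alpha\in\cW_n$. Then $\nu_\alpha$ is a probability measure, and $\Phi_\la$ is positive definite for every $\la$ in its support. The space $H_\alpha$ is the direct integral over $\nu_\alpha$ of the Hilbert spaces of the kernels $\Phi_\la$, each taken once.}

\st{Remark.} An integer $k\ge1$ is admissible for $u$ iff $\alpha<n-k+\varkappa$. For symplectic groups $\varkappa=1$ and $l=0$. The spectrum is tempered for $\alpha\ge n$, a complementary series is added for $n-1<\alpha<n$, and only the term $k=n-\alpha$ survives for $\alpha=0,\dots,n-1$. For an orthogonal group with $\theta_0=\theta_1=q^2$ we have $\varkappa=2$. There are then three series for $n-1<\alpha<n$ (if $n\ge2$), and two series for $\alpha=1,\dots,n-1$.

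\sub{2.4. Plancherel formula for $\SL_{n+1}$.}
Here $N=n+1$, and $\Phi_\la$, $\la\in(\C^*)^N$, are the spherical kernels of $\GL_N(\D)$, with $\T^N$ corresponding to the unitary principal series. Put
$$
\delta_m(\la)=\prod_{i\ne j\le m}\frac{1-\la_i/\la_j}{1-t\la_i/\la_j},\qquad
B=\frac1{N!}\prod_{j=1}^N\frac{1-t^j}{1-t}.
$$
For $\alpha>n$ and for integer $\alpha\ge0$, a decomposition of $K_\alpha$ on $\Lambda$ is obtained by restricting the formulas of \cite{Ner1}. The next theorem covers the rest of $\cW_n$.

\st{Theorem 2.6.} {\it Let $n-1<\alpha<n$ and $u=q^{(n-\alpha)/2}$. On $\Lambda$ we have}
\begin{multline*}
K_\alpha=B\,|\pi_N(\alpha)|\Biggl[\int_{\T^N}\Phi_\la\frac{\delta_N(\la)\,d\la}{\prod_j\br u{\la_j}}\\
+\frac{N(N-1)}{(1-tu^2)(u^2-t)}\int_{\T^{N-2}}\Phi_{u,1/u,\la}
\prod_j\frac{\br{1/u}{\la_j}}{\br{tu}{\la_j}\br{t/u}{\la_j}}\,\delta_{N-2}(\la)\,d\la\Biggr].
\end{multline*}

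\sub{2.5. Linear relations.}
We return to the building $X$. Let $y\in X$ have coordinates in $\frac14\Z$, exactly $r$ of them outside $\frac12\Z$. The {\it cell} $D(y)$ of rank $r$ is the set of vertices obtained from $y$, in some apartment, by changing each of these $r$ coordinates by $\pm\frac14$. We shall see in 5.1 that $D(y)$ is the set of subspaces of $\F_q^r$.

\st{Theorem 2.7.} {\it For $\alpha>n-1$ the vectors $e_R$, $R\in\Gamma$, are linearly independent. For $\alpha=0,\dots,n-1$, every cell $D$ of rank $\alpha+1$ gives a relation
$$
\sum_{k=0}^{\alpha+1}(-1)^kq^{k(k-\alpha-1)/2}\sum_{T\in D,\ {\rm codim}\,T=k}e_T=0,
\eqno(2.2)
$$
and every finite linear relation among the $e_R$ is a linear combination of these.}

\smallskip
Relations of the form (2.2) were found for $\GL_n$ in \cite[Theorem 2.8]{Ner1}, where their completeness is not considered.

\sect{3. Evaluation of the beta-sum}

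This section proves Theorem 2.1 and Corollary 2.2. Fix a vertex $O$. For $R\in\Gamma$ write $d'=d(O',R')$ and
$$
g(R)=d(O,R)-\bigl(h(R)-h(O)\bigr)-d'.
$$

\sub{3.1. Distances along a ray.}

\st{Lemma 3.1.} {\it In the sequence $d(O,R(s))$, $s=0,\frac12,1,\dots$, the increments are $\pm\frac12$, and an increase is never followed by a decrease. Consequently $g(R)$ is a nonnegative integer, and}
$$
g(R(s))=\max(g(R)-2s,0).
\eqno(3.1)
$$

\st{Proof.} The vertices $R(s\pm\frac12)$ are opposite in the link of $R(s)$, so they cannot both lie in $U_{R(s)}(O)$. A decrease of the distance lowers $g$ by 1, and an increase leaves $g$ unchanged. Finally, $g(R(s))=0$ for large $s$ by (1.3). \fin

\sub{3.2. The basic count.}

\st{Lemma 3.2.} {\it Let $R'$ be a vertex of $X'$ of the same type as $O'$, and let $k\in\frac12\Z$. The number of vertices $R$ over $R'$ with $h(R)-h(O)=k$ and $g(R)=0$ is $q^{d'}$ for $k\ge0$, and $0$ for $k<0$.}

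\st{Proof.} For $k<0$ use (1.2). Let $k>0$. If $d(O(k),R)=d'$, then $g(R)=0$ by the triangle inequality. Conversely, suppose $g(R)=0$. The function $s\mapsto d(O(s),R)$ equals $k+d'$ at $s=0$ and $s-k+d'$ for large $s$. By Lemma 3.1, with the roles of $O$ and $R$ interchanged, it equals $d'$ at $s=k$. So we may replace $O$ by $O(k)$ and assume $k=0$.

For a vertex $R'$ of any type, let $T(R')$ be the set of vertices $R$ over $R'$ with $h(R)=h(O)$ and $d(O,R)=d(O',R')$. Clearly $T(O')=\{O\}$. We claim that for $R\in T(R')$ the projection is a bijection
$$
U_R(O)\to U_{R'}(O').
\eqno(3.2)
$$
Let $S\in U_R(O)$. Then $d(O,S)=d'-\frac12$, so (1.2) gives $S'\in U_{R'}(O')$ and $S\in T(S')$. In particular $P=R(\frac12)$ is not in $U_R(O)$. Two points of $U_R(O)$ with the same image would span a line through $P$, so (3.2) is injective. Its image consists of two subspaces of total dimension $r(O,R)$. It remains to show that $r(O,R)\ge r(O',R')$.

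Put $r_s=r(O,R(s))$. In an apartment containing $O$ and the edge $[R(s),R(s+\frac12)]$, only one coordinate changes along this edge. Hence $r_{s+1/2}\le r_s+1$. Equality requires that $R(s)$ and $O$ agree in this coordinate, and then $R(s+\frac12)$ is opposite to no point of $U_{R(s)}(O)$. For $s>0$ this is impossible, because $R(s-\frac12)\in U_{R(s)}(O)$. Thus $r_s\le r_0+1$ for all $s$.

Now choose $s_0$ so that $O(s_0)$ and $R(s_0)$ lie in an apartment as in $1^\circ$, and let $s>s_0$. Then
$$
d(O,R(s))=s+d'=d(O,O(s_0))+d(O(s_0),R(s)).
$$
Therefore $U_{R(s)}(O)\supset U_{R(s)}(O(s_0))$, and $r_s\ge r(O',R')+1$. This proves the claim.

Fix $S'\in U_{R'}(O')$. By the claim, each element of $T(R')$ has exactly one neighbour in $T(S')$. Conversely, let $S\in T(S')$. All its neighbours over $R'$ belong to $T(R')$, by the triangle inequality and (1.2). By $2^\circ$, their number is $q$ if the coordinate of $S'$ changed in the step $S'\to R'$ has the same class as $h(O)$, and 1 otherwise. So $|T(R')|/|T(S')|$ is $q$ or 1 accordingly.

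A shortest path from $O'$ to $R'$ has $2d'$ steps. If the types of $O'$ and $R'$ agree, exactly $d'$ steps change a coordinate of a given class. Hence $|T(R')|=q^{d'}$. \fin

\sub{3.3. Summation over a fibre.}
Let $R'$ have the type of $O'$. Let $R$ be a vertex over $R'$ whose height has class $\ep$. By 1.4 and $2^\circ$, the number of $S$ with $S(\frac12)=R$ is $\theta_\ep q^{2m}$, where $m$ is the number of coordinates of $R'$ of class $\ep$. For $\ep=1-\ep_1$ this number is $\gamma:=\gamma_1$. The product of the numbers for the two classes is $M:=M_1$.

For $k\in\Z$ and $j\ge0$, let $\nu(k,j)$ be the number of $R$ over $R'$ with $h(R)-h(O)=k$ and $g(R)\le j$. By (3.1), the last condition means $g(R(j/2))=0$. Lemma 3.2 now gives
$$
\nu(k,2i)=q^{d'}M^i,\qquad \nu(k,2i+1)=q^{d'}\gamma M^i\qquad(k\ge-i),
\eqno(3.3)
$$
and both numbers vanish for $k<-i$. Summing over the $R$ above $R'$ with $h_1(R)\in\Z$, we obtain
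$$
\sum_R\tau^{h_1(R)}z^{d(O,R)}=z^{d'}(1-z)\sum_{k,j}\nu(k,j)(\tau z)^kz^j
=\frac{(qz)^{d'}(1-z)(1+\gamma z)}{(1-z\tau)(1-Mz/\tau)}.
\eqno(3.4)
$$
The series converges absolutely if $|z\tau|<1$ and $M|z|<|\tau|$. The terms with $g=0$, and those with $g=-2h_1$, show that both conditions are necessary.

\sub{3.4. End of the proofs.}
In Theorem 2.1, sum first over the fibres of $R\mapsto R'$. The vertices $R'$ that occur have the type of $O'$. By (3.4), we get the factor with $j=1$ multiplied by
$$
q^{d_1}=\prod_{j\ge2}q^{d_{j-1}-d_j}.
$$
What remains is the beta-sum for $X'$ with $z_j$ replaced by $qz_j$. Induction proves the identity. Applied to absolute values, it also proves the convergence criterion.

A self-dual lattice in $\Q^{2n}$ is the same as a family of self-dual lattices in the spaces $\Q_p^{2n}$, almost all of them standard. So the sum in Corollary 2.2 is the Euler product of the sums of Theorem 2.1, with $q=\theta_0=\theta_1=p$, $\tau_j=p^{\beta_j}$ and $z_j=p^{-\alpha_j}$. \fin

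\sect{4. The Plancherel measure}

This section proves Theorem 2.4 and Corollary 2.5. The corollary uses Theorem 2.3a, whose proof in \S5 is independent of this section.

\sub{4.1. Crossing the unit circle.}
Let $F(\la)=f(\la)\prod_{i=1}^m\psi(\la_i)$, where $f$ is a $W_m$-invariant Laurent polynomial and $\psi(\la)=\psi(1/\la)$ is rational. Assume that $(1-\la^2)^2\psi(\la)$ has no poles on the unit circle. We allow $F$ to depend holomorphically on the parameter $v$. For $|v|\ne1$ put
$$
J_m(F;v)=\int_{\T^m}F(\la)\prod_i\br v{\la_i}^{-1}d\omega_m(\la).
$$

\st{Lemma 4.1.} {\it Near $v=\pm1$ there is a holomorphic function $H$ such that $J_m(F;v)=H(v)+\frac12\rho(v)$ for $|v|<1$ and $J_m(F;v)=H(v)-\frac12\rho(v)$ for $|v|>1$, where}
$$
\rho(v)=(1-v^{-2})\,J_{m-1}\Bigl(F(v,\cdot)\prod_i\frac{\br{1/v}{\la_i}}{\br{t/v}{\la_i}};\ tv\Bigr).
$$

\st{Proof.} Let $\phi(\la)=\phi(1/\la)$ be holomorphic near the circle. Move the contour in $\int_\T\phi(\la)\br v\la^{-1}d\la$ to $|\la|=1-\epsilon$. This produces the residue term $\phi(v)/(1-v^2)$ if $|v|<1$, and the opposite term if $|v|>1$.

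Do this in each variable for the function $F\Delta_m$. The term without residues is $H$. Terms with two or more residues vanish, because $F\Delta_m=0$ for $\la_i=\la_j$. The $m$ terms with one residue are equal. In them the factors $\br v{\la_i}$ cancel against $\Delta_m$, so the contours can be returned to the torus. Their sum is $\pm\frac12\rho(v)$. \fin

Thus continuation across $v=\pm1$ adds the term $\rho(v)$. This term is an integral of the same kind with parameter $tv$, so the procedure can be repeated. The meromorphic continuation of $J_m(F;v)$ from $|v|<1$ along the real axis is
$$
\sum_{k\le m\ \text{admissible for}\ v}A_k(v)\int_{\T^{m-k}}F([v]_k,\la)\prod_iG_k^v(\la_i)\,d\omega_{m-k}(\la).
\eqno(4.1)
$$
Indeed, put $E_k(\la)=\br{vt^k}\la G_k^v(\la)$. The induction step consists of the two identities
$$
E_{k+1}(\la)=E_k(\la)\frac{\br{v^{-1}t^{-k}}\la}{\br{v^{-1}t^{1-k}}\la},\qquad
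A_{k+1}(v)=A_k(v)(1-v^{-2}t^{-2k})E_k(vt^k).
$$

Formula (4.1) is obtained for $|v|\notin\{1,q,q^2,\dots\}$. Suppose $vt^k=\pm1$ and $\psi$ is regular at this point. Then the integrals in (4.1) are continuous as $|v|$ increases to $q^k$. This follows by dominated convergence, since $|1-\la|\le2|1-s\la|$ for $0\le s\le1$ and $|\la|=1$.

\sub{4.2. Inversion formula.}
We recall Macdonald's inversion formula in the form we need. Regard $b$ as a variable, $-1<b<0$, and put
$$
\mu(f)=C_nJ_n\Bigl(f\prod_i\br a{\la_i}^{-1};b\Bigr)=\frac{C_n}{2^nn!}\int_{\T^n}f\,|c|^{-2}d\la.
$$
By (1.4), $\mu(\varphi_\la({\bf k}))=\prod_j M_j^{-k_j/2}\int\la^{\bf k}c(\la^{-1})^{-1}d\la$. The function $c(\la^{-1})^{-1}$ is a power series in $\la_i$ and $\la_i/\la_j$, $i<j$, with constant term 1. Hence
$$
\mu(\varphi_\la({\bf k}))=\delta_{{\bf k},0}.
$$
Continuing in $b$, we get this identity for all $b<0$, with $\mu$ defined by (4.1). Thus $f(O,O)=\mu(\widehat f)$ for kernels of finite range. Apply this to the product of $f$ and an averaging operator. We obtain $f(R,S)=\mu\bigl(\widehat f\,\Phi_\la(R,S)\bigr)$.

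\sub{4.3. Proof of Theorem 2.4.}
In Theorem 2.1 take $O\in\Gamma_0$, $z_j=q^{-\alpha}$ and $\tau_j=M_j^{1/2}\la_j$. For large $\alpha$ this gives
$$
\widehat K_\alpha(\la)=\prod_{j=0}^{n-1}(1-aut^j)(1-but^j)\prod_{i=1}^n\br u{\la_i}^{-1}.
$$
The series converges uniformly on the compact support of $\mu$. Hence $K_\alpha=\mu(\widehat K_\alpha\Phi_\la)$ for small $u>0$, and this is (2.1) with $k=0$.

Each entry of $K_\alpha$ is a polynomial in $u$. On the right, the term with index $l$ is an explicit factor times $J_{n-l}(F;u)$, with $\psi(\la)=G_l^b(\la)/\br a\la$. Continue it along the positive axis by (4.1). The values $\psi(ut^i)$, $i<k$, contain the denominators $1-aut^i$, which cancel against $\widehat K_\alpha$. What is left of the corresponding product is
$$
\prod_{j=k}^{n-1}(1-aut^j)=\pi_{n-k}(\alpha).
$$
This gives (2.1) whenever $u\notin\{1,q,q^2,\dots\}$. All factors of $c_{kl}$ are positive by admissibility, because $b<0<a\le1$. If $a<1$, the remaining values of $u$ follow by the continuity noted in 4.1.

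Let $a=1$, that is, $\theta_0=\theta_1=1$. Then $b=-1$ and $l=0$. The remaining values are $\alpha=n-1-k_0$ with $0\le k_0\le n-1$. Let $v=ut^{k_0}$ increase to 1. All terms with $k\le k_0$ contain the factor $1-v$ of $\pi_{n-k}(\alpha)$, so those with $k<k_0$ tend to zero. To the term $k=k_0$ apply Lemma 4.1. The part $H$ contributes zero in the limit. The part $\frac12\rho$ is half of the expression for the term $k_0+1$, and in that expression $(1-v^{-2})/(1-v^{-1})\to2$. This gives the stated exception. \fin

\sub{4.4. Proof of Corollary 2.5.}
For $\alpha\in\cW_n$ all the numbers $\pi_{n-k}(\alpha)$ are nonnegative. So $\nu_\alpha\ge0$, and its mass is $K_\alpha(O,O)=1$.

The elementary symmetric functions of the $\la_i+\la_i^{-1}$ are real on the support of $\nu_\alpha$ and separate $W_n$-orbits. A real polynomial in them is the transform of a real symmetric kernel $f$ of finite range. By Theorem 2.3a, the kernel
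$$
fK_\alpha f=\int\widehat f(\la)^2\,\Phi_\la\,d\nu_\alpha(\la)
$$
is positive definite. By the Stone--Weierstrass theorem, we may replace $\widehat f^{\,2}$ by any nonnegative continuous function. Concentrating this function near a point of the support shows that $\Phi_\la$ is positive definite there.

Let $e_R^\la$ be the vectors with scalar products $\Phi_\la$. The map $e_R\mapsto(e_R^\la)_\la$ is an equivariant isometry of $H_\alpha$ into the direct integral. It sends $\sum_Sf(R,S)e_S$ to $(\widehat f(\la)e_R^\la)_\la$. So its image contains all continuous scalar multiples of the fields $(e_R^\la)_\la$, and the map is onto. \fin

\sect{5. Conditions of positivity}

This section proves parts a) and b) of Theorem 2.3. On finitely supported functions on $\Gamma$ we consider the Hermitian form $(\delta_R,\delta_S)=K_\alpha(R,S)$.

\sub{5.1. The form on a cell.}
Let $D(y)$ have rank $r\ge1$. Put $v_j=(\frac12,\dots,\frac12,0,\dots,0)$, with $j$ nonzero entries. In suitable coordinates $y$ is the midpoint of an edge $[v_s,v_{s+r}]$. The cell consists of the two ends of this edge and the vertices of intermediate types in its link. The latter form a building of type $A_{r-1}$ with parameter $q$. So $D(y)$ is the set of subspaces of $\F_q^r$, and
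$$
d(T_1,T_2)=\tfrac12(\dim T_1+\dim T_2)-\dim(T_1\cap T_2).
$$
Define functions $\eta_Y$, $Y\in D(y)$, by the triangular system
$$
q^{\alpha\dim T/2}\delta_T=\sum_{Y\subset T}\eta_Y.
\eqno(5.1)
$$
The scalar product of two left-hand sides is $q^{\alpha\dim(T_1\cap T_2)}$. The $q$-binomial identity
$$
Z^{\dim T}=\sum_{Y\subset T}\ \prod_{i<\dim Y}(Z-q^i)
$$
therefore shows that the $\eta_Y$ are pairwise orthogonal, with
$$
(\eta_Y,\eta_Y)=\prod_{i<\dim Y}(q^\alpha-q^i).
\eqno(5.2)
$$
Hence for $\alpha\in\cW_n$ the form is nonnegative on every cell. For $\alpha>n-1$ it is strictly positive on every cell.

\sub{5.2. Gates.}
For $x\in\Gamma$ let $\bar x\in D(y)$ be the point $y^*$ of Lemma 1.1c. Then
$$
d(x,T)=d(x,\bar x)+d(\bar x,T)\qquad\text{for all $T\in D(y)$}.
\eqno(5.3)
$$
Indeed, take an apartment containing $x$ and a simplex that contains $y$ and $T$. In it, each coordinate of $\bar x$ lies between the corresponding coordinates of $x$ and $T$.

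Fix $O\in\Gamma_0$ and write $|x|=d(O,x)$. For $R\in\Gamma$ let $y(R)$ be the point obtained by moving $R$ towards $O$ as in Lemma 1.1b. The fibres $B(y)=\{R:y(R)=y\}$ partition $\Gamma$; we call them {\it blocks}.

Let $y=y(R)$. In any apartment containing $O$ and $y$, choose coordinates with $O=0$ and all $y_i\ge0$. Then $y_i\notin\frac12\Z$ for $i$ in some set $I$ with $r$ elements, and $y_i=0$ for $i\notin I$. It follows that $|T|\le|y|+r/4$ for $T\in D(y)$, with equality iff $y(T)=y$. So $B(y)$ is the set of points of $D(y)$ farthest from $O$. By (5.3), these are the $T\in D(y)$ with $d(\bar O,T)=r/2$.

\st{Lemma 5.1.} {\it If $x\in\Gamma$ and $\bar x\in B(y)$, then $|x|\ge|\bar x|+d(\bar x,x)$.}

\st{Proof.} Choose a chamber containing $y$ and $\bar O$, and an apartment containing this chamber and $O$. Use the coordinates just described. Let $\varrho$ be the retraction onto this apartment centred at the chamber.

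An apartment containing the chamber and $x$ also contains $\bar x$, and $\varrho$ is an isomorphism on it. Hence $\varrho(\bar x)=\overline{\varrho(x)}$ and $d(\bar O,\varrho(\bar x))=r/2$. So $\varrho(\bar x)$ has coordinates $y_i+\frac14$ for $i\in I$ and $0$ otherwise, and $\varrho(x)_i\ge y_i+\frac14$ for $i\in I$. Therefore
$$
|x|\ge|\varrho(x)|=|\varrho(\bar x)|+d(\varrho(\bar x),\varrho(x))=|\bar x|+d(\bar x,x).
\eqno\square
$$

\sub{5.3. From cells to the building.}
Let $\alpha\in\cW_n$ and $R\in B(y)$. The form is nonnegative on the finite set $D(y)$. By orthogonal projection we can choose
$$
w_R=\delta_R-\sum_{T\in D(y)\setminus B(y)}c_T\delta_T
$$
orthogonal to all $\delta_T$ with $T\in D(y)\setminus B(y)$. These $T$ satisfy $|T|<|R|$. So the $w_R$, $R\in\Gamma$, form a basis of the space of finitely supported functions.

\st{Lemma 5.2.} {\it If $R$ and $S$ lie in different blocks, then $(w_R,w_S)=0$.}

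\st{Proof.} We may assume $|S|\le|R|$. Let $R\in B(y)$. Every $x$ in the support of $w_S$ satisfies $|x|\le|R|$ and $x\notin B(y)$. By Lemma 5.1, $\bar x\notin B(y)$. By (5.3),
$$
(w_R,\delta_x)=q^{-\alpha d(x,\bar x)}(w_R,\delta_{\bar x})=0.
\eqno\square
$$

Thus every finitely supported function is a sum of pairwise orthogonal functions, each supported in a cell. Together with 5.1, this proves Theorem 2.3a.

\sub{5.4. Parameters outside $\cW_n$.}

\st{Lemma 5.3.} {\it Let $\alpha>0$, $\ep\in\{0,1\}$ and $0\le r-\ep\le n-1$. If $K_\alpha$ is positive definite on $\Gamma_r$, then $K_{\alpha-1}$ is positive definite on the vertices of $X'$ of type $r-\ep$.}

\st{Proof.} Put $z=q^{-\alpha}$. Consider the vertices $R\in\Gamma_r$ at one fixed height of class $\ep$, and put $f_R=\delta_R-z\delta_{R(1)}$. For two such vertices $R,S$, let $d'=d(R',S')$. For $O=R$ or $O=R(1)$, formula (3.1) gives
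$$
(\delta_O,f_S)=z^{h(S)-h(O)+d'}\bigl(z^{g}-z^{\max(g,2)}\bigr),
$$
where $g=g(S)$ is taken relative to $O$. If $O=R(1)$, then $g\ge2$ by (1.2), and the product vanishes. If $O=R$, then by (3.3) there are $q^{d'}$ vertices $S$ over a given $S'$ with $g=0$, and $(\gamma-1)q^{d'}$ with $g=1$. Here $\gamma$ depends only on $n$, $r$, $\ep$ and the parameters of $X$. So the following sum has finitely many nonzero terms:
$$
\sum_{S\ \text{over}\ S'}(f_R,f_S)=(1-z)(1+\gamma z)\,(qz)^{d'}.
\eqno(5.4)
$$

Take finitely many vertices $R_i'$ of type $r-\ep$, with lifts $R_i$ at our height. By $3^\circ$, there is a compact open subgroup $\cN_0\subset\cN$ with the following property: for all $i,j$, the finite orbit $\cN_0R_j$ contains every $S$ over $R_j'$ at our height with $(f_{R_i},f_S)\ne0$. Put $F_j=\sum_{S\in\cN_0R_j}f_S$. By invariance and (5.4),
$$
(F_i,F_j)=|\cN_0R_i|\,(1-z)(1+\gamma z)\,K_{\alpha-1}(R_i',R_j').
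$$
The left side is symmetric in $i,j$, so $|\cN_0R_i|$ does not depend on $i$. The functions $F_j$ are supported in $\Gamma_r$, and $0<z<1$. Hence the matrix $K_{\alpha-1}(R_i',R_j')$ is nonnegative. \fin

For $\alpha<0$, the kernel equals 1 on the diagonal and exceeds 1 elsewhere. So it is not positive definite on any set with two points. Suppose it is positive definite on $\Gamma_r$ for some $\alpha$ with $m-1<\alpha<m$ and $1\le m\le n-1$. Apply Lemma 5.3 $m$ times. We get a positive definite kernel $K_{\alpha-m}$, with $\alpha-m<0$, on the vertices of one type in a building of rank $n-m\ge1$. This contradiction proves Theorem 2.3b.

\sect{6. Integer $\alpha$ and linear relations}

We prove Theorem 2.7. Linear relations among the $e_R$ are the null vectors of our nonnegative form. By 5.3, each null vector is a sum of null vectors supported in cells. For $\alpha>n-1$ there are none.

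Let $\alpha\in\{0,\dots,n-1\}$. By (5.2), the null vectors in a cell are spanned by the $\eta_Y$ with $\dim Y>\alpha$. For such a $Y$, choose $Y_0\subset Y$ of codimension $\alpha+1$. The interval $[Y_0,Y]$ is a cell of rank $\alpha+1$. The M\"obius function of the lattice of subspaces is $(-1)^kq^{k(k-1)/2}$, where $k=\dim Y/T$. So (5.1) gives
$$
\sum_{Y_0\subset T\subset Y}(-1)^kq^{k(k-1)/2}q^{\alpha\dim T/2}\delta_T=\sum_{Z:\ Z+Y_0=Y}\eta_Z.
$$
The left side is $q^{\alpha\dim Y/2}$ times the combination in (2.2). The right side is $\eta_Y$ plus a sum of $\eta_Z$ with $\alpha<\dim Z<\dim Y$. Hence (2.2) holds. By induction on $\dim Y$, these combinations span all the null vectors. \fin

\sect{7. Lattices of fixed volume}

This section proves Theorems 2.6 and 2.3c, in the notation of 2.4. We start from Neretin's formula
$$
K_\alpha=B\,\pi_N(\alpha)\int_{\T^N}\Phi_\la\frac{\delta_N(\la)\,d\la}{\prod_j\br u{\la_j}},
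\qquad u=q^{(n-\alpha)/2}<1.
\eqno(7.1)
$$
This is \cite[Theorem 2.3]{Ner1}. By \cite[Proposition 2.11a]{Ner1} it holds with any $q>1$ in place of $p$. It therefore holds over $\D$, since spherical functions depend only on $q$. On $\Lambda$, the kernel $\Phi_\la$ is homogeneous of degree 0 in $\la$.

\sub{7.1. Proof of Theorem 2.6.}
Fix $R,S\in\Lambda$ and put $f(\la)=\Phi_\la(R,S)\delta_N(\la)$. This function is symmetric and homogeneous of degree 0. It is holomorphic for $t<|\la_i/\la_j|<q$ and vanishes for $\la_i=\la_j$.

For $u>1$ close to 1, let $J$, $J^\pm$, $J^{+-}$ be the integrals of
$$
f(\la),\qquad f(u^{\pm1},\la),\qquad f(u,u^{-1},\la)
$$
against $\prod_j\br u{\la_j}^{-1}d\la$, over the tori of dimensions $N$, $N-1$, $N-2$. In one variable, continuation of $\int_\T\phi(\la)\br u\la^{-1}d\la$ across $u=1$ adds the term $(\phi(u)+\phi(1/u))/(1-u^2)$. Two evaluations at the same point annihilate $f$. So the integral in (7.1) continues to
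$$
J+\frac{N}{1-u^2}(J^++J^-)+\frac{N(N-1)}{(1-u^2)^2}J^{+-}.
\eqno(7.2)
$$

Now move all contours in $J$ to $|\la_j|=\rho$, with $\rho$ slightly larger than $u$. The term without residues does not change when $\rho$ increases further. By homogeneity it tends to zero as $\rho\to\infty$, so it is zero. In the terms with one residue the contours can be returned to the unit circle, because $f(u,\cdot)$ vanishes at $\la_j=u$. Hence $J=-NJ^+/(1-u^2)$. Shrinking the contours instead gives $J=-NJ^-/(1-u^2)$. So (7.2) equals
$$
-J+\frac{N(N-1)}{(1-u^2)^2}J^{+-}.
$$
This expression is analytic for $1<u<\sqrt q$, that is, for $n-1<\alpha<n$. In this range $\pi_N(\alpha)<0$. It remains to substitute
$$
\delta_N(u,u^{-1},\la)=\frac{-(1-u^2)^2\,\delta_{N-2}(\la)}{(1-tu^2)(u^2-t)}
\prod_j\frac{\br u{\la_j}\br{1/u}{\la_j}}{\br{tu}{\la_j}\br{t/u}{\la_j}}.
\eqno\square
$$

\sub{7.2. Positivity.}
The kernels $\Phi_\la$ with $\la\in\T^N$ are positive definite. So are the kernels $\Phi_{u,1/u,\la}$ with $1<u<\sqrt q$ and $\la\in\T^{N-2}$: they belong to representations unitarily induced from the spherical complementary series of $\GL_2(\D)$ and unitary characters. All densities in (7.1) and in Theorem 2.6 are nonnegative. This settles $\alpha>n$ and $n-1<\alpha<n$.

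The kernel $K_1$ on $\Lambda$ is the Gram matrix of the indicator functions of lattices in $L^2(\D^N)$. Its powers settle all integers $\alpha\ge0$.

\sub{7.3. Nonpositivity.}
Negative $\alpha$ are excluded as in 5.4. Let $m-1<\alpha<m$ with $1\le m\le n-1$. Restrict the kernel to direct sums of a lattice in $\D^{m+2}$ and a fixed lattice in a complementary subspace. In this way we may assume $N=m+2$. Then $\pi_N(\alpha)>0$, since exactly two of its factors are negative, and $v:=u^2>1$.

Consider the rational function
$$
F(v,\la)=\sum_j\ \prod_i(1-v\la_i/\la_j)^{-1}\prod_{i\ne j}(1-\la_j/\la_i)^{-1}.
$$
Taking residues at $w=u/\la_j$, we find for $\la\in\T^N$ that
$$
\int_\T\frac{dw}{\prod_j\br u{w\la_j}}=
\begin{cases}F(v,\la),&0<v<1,\\-F(v,\la),&v>1.\end{cases}
\eqno(7.3)
$$
Put $Q=(1-v)\prod_{i\ne j}(1-v\la_i/\la_j)$. The product $FQ$ is symmetric in $\la$ and has at most simple poles along $\la_i=\la_j$. Hence it is a Laurent polynomial in $\la$ and a polynomial in $v$.

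Let $\cQ$ be the kernel of finite range on $\Lambda$ with spherical transform $Q$. It is real and symmetric. For $v<1$, formulas (7.1) and (7.3) give, on $\Lambda$,
$$
\cQ K_\alpha\cQ=B\,\pi_N(\alpha)\int_{\T^N}FQ^2\,\Phi_\la\,\delta_N(\la)\,d\la.
$$
The entries of both sides are polynomials in $q^{-\alpha}$, so the identity holds for all $\alpha$. In particular, $\cQ K_\alpha\cQ$ has finite range and spherical transform $\pi_N(\alpha)FQ^2$.

If $K_\alpha$ were positive definite on $\Lambda$, then $\cQ K_\alpha\cQ$ would be a nonnegative operator in $l^2(\Lambda)$. By the Plancherel theorem its transform would be nonnegative on $\T^N$. But for our $\alpha$ we have $\pi_N(\alpha)>0$ and $Q^2>0$ on $\T^N$, while $F<0$ by (7.3). This contradiction completes the proof of Theorem 2.3. \fin

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko, K. S. Brown, {\it Buildings. Theory and applications.} Springer, 2008.

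\bibitem{AN} P. Abramenko, G. Nebe, {\it Lattice chain models for affine buildings of classical type.} Math. Ann. 322 (2002).

\bibitem{And} A. N. Andrianov, {\it Quadratic forms and Hecke operators.} Springer, 1987.

\bibitem{Bo} S. B\"ocherer, {\it Ein Rationalit\"atssatz f\"ur formale Heckereihen zur Siegelschen Modulgruppe.} Abh. Math. Sem. Univ. Hamburg 56 (1986).

\bibitem{BT} F. Bruhat, J. Tits, {\it Groupes r\'eductifs sur un corps local, I.} Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai, D. Osajda, {\it Weakly modular graphs and nonpositive curvature.} arXiv:1409.3892.

\bibitem{GPR} S. Gelbart, I. Piatetski-Shapiro, S. Rallis, {\it Explicit constructions of automorphic $L$-functions.} Lecture Notes in Math. 1254, Springer, 1987.

\bibitem{Haa} U. Haagerup, {\it An example of a non nuclear $C^*$-algebra, which has the metric approximation property.} Invent. Math. 50 (1979).

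\bibitem{KOT} M. Koohestani, N. Obata, H. Tanaka, {\it Scaling limits for the Gibbs states on distance-regular graphs with classical parameters.} arXiv:2106.14497.

\bibitem{Lin} B. Lindstr\"om, {\it Determinants on semilattices.} Proc. Amer. Math. Soc. 20 (1969).

\bibitem{Mac} I. G. Macdonald, {\it Spherical functions on a group of $p$-adic type.} Ramanujan Institute, Madras, 1971.

\bibitem{Ner1} Yu. A. Neretin, {\it Beta functions of Bruhat--Tits buildings and deformation of $l^2$ on the set of $p$-adic lattices.} Sb. Math. 194 (2003), 1775--1805; arXiv:math/0304172.

\bibitem{Ner2} Yu. A. Neretin, {\it Matrix beta-integrals: an overview.} arXiv:1411.2110.

\bibitem{Ner3} Yu. A. Neretin, {\it Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric space.} arXiv:math/9911020.

\bibitem{Par} J. Parkinson, {\it Spherical harmonic analysis on affine buildings.} arXiv:math/0604058.

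\bibitem{Rou} G. Rousseau, {\it Euclidean buildings. Geometry and group actions.} EMS Press, 2023.

\bibitem{Sto} J. V. Stokman, {\it On $BC$ type basic hypergeometric orthogonal polynomials.} arXiv:q-alg/9707005.

\bibitem{Tits} J. Tits, {\it Reductive groups over local fields.} Proc. Sympos. Pure Math. 33, Part 1 (1979), 29--69.

\end{thebibliography}

\end{document}
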